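\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Ass}[Thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\overline{X}}

\begin{document}

\title[Fano Shimura varieties]{Fano Shimura varieties without \\ toroidal compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Maeda--Odaka criterion for a
Satake--Baily--Borel compactification to be a log canonical variety which is
Fano, Calabi--Yau or canonically polarized. Hecke translation and Cauchy's
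inequality take the place of toroidal compactifications and of Mumford's
extension of automorphic bundles.
\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of the main theorem of Maeda--Odaka \cite[Theorem 2.4]{MO},
in its full generality (see Theorem \ref{main}). It concerns a Shimura variety
$X$ carrying a modular form whose divisor is a multiple of the orbifold branch
divisor $B$. The Satake--Baily--Borel compactification $\XX$ is then log
canonical, the slope of the form decides the sign of $K_{\XX}$, and the
unbranched part of $X$ is quasi-affine.

The depth of that theorem lies in the log canonicity of the pair $(\XX,B)$. For
this, \cite{MO} quotes Mumford \cite[3.4, 4.2]{Mum77} and Alexeev
\cite[3.4, 3.5]{Ale}. Their route is to pass to a neat subgroup, take a smooth
toroidal compactification \cite{AMRT}, identify its log canonical bundle with
the pullback of the automorphic line bundle by an analysis at the cusps, and
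descend along a finite cover. The recent account by Shen \cite[\S 3.1]{Shen},
for domains of type IV, takes the same route.

The idea of this paper is that one need not look at the cusps at all. Fix
automorphic forms which embed $\XX$. Translating them by a rational element of
the group changes their joint size by a bounded factor (Lemma \ref{Hecke}).
Since rational elements are dense, this bounds the growth of the forms along
any holomorphic half plane (Lemma \ref{growth}). A discrepancy below $-1$ would
violate the bound (Proposition \ref{lc}).

Apart from textbook complex geometry, we quote two results: the Baily--Borel
embedding theorem, which makes $\XX$ a variety and which the earlier proof also
needs, and the density of rational points in a real algebraic group. Neat
subgroups, Siegel domains, cone decompositions and singular metrics do not enter
the argument.

The passage from Proposition \ref{lc} to the theorem is that of \cite{MO},
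where the quasi-affineness argument is credited to Borcherds \cite{Bor96}. Our
contribution is the proof of the proposition, and its ingredients have classical
sources. Lemma \ref{Hecke} uses the usual proof that modular forms for a
subgroup of finite index are integral over those for the whole group.
Lemma \ref{growth} imitates the \v{S}varc--Milnor lemma. Applying a Schwarz-type
estimate to the lift of a punctured polydisc is familiar from Borel's work
\cite{Borel}. Finally, Wahl \cite{Wahl} and Broustet--H\"oring \cite{BH} deduce
log canonicity, by other methods, from the existence of suitable endomorphisms;
Hecke correspondences play a comparable role here.

\section{Main results and proofs}

We first fix the setting and state the two quoted results. The theorem and its
proof are in \S \ref{proofs}.

\subsection{Convention and Notation}\label{notation}

The setting is that of \cite[\S 2.1]{MO}.

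\begin{itemize}
\item $\G$ is a simple $\Q$-algebraic group which is not isogenous to
${\rm SL}(2)$. The identity component $G$ of $\G(\R)$ is a simple Lie group,
whose symmetric space $D$ is a Hermitian symmetric domain of dimension $n$.
\item We realize $D$ as a bounded domain in $\C^n$. After an affine change of
coordinates, we may fix $\varepsilon>0$ with
\[
\{\|z\|\le 2\varepsilon\}\subset D\subset\{\|z\|<1\}.
\]
\item $\Gamma\subset\G(\Q)$ is an arithmetic group acting holomorphically on
$D$, with quotient map $\pi\colon D\to X:=\Gamma\backslash D$. We write $\XX$
for the Satake--Baily--Borel compactification, as no other one will occur.
\item The $B_i\subset X$ are the prime branch divisors of $\pi$, with
ramification degrees $d_i$ and closures $\overline{B_i}\subset\XX$. We put
\[
B:=\sum_i\frac{d_i-1}{d_i}\overline{B_i},\qquad
X^o:=X\setminus\bigcup_iB_i .
\]
\item An \emph{automorphic form of degree $k$} is a $\Gamma$-invariant
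holomorphic section of $K_D^{\otimes k}$. For a form
$\alpha=h\,(dz_1\wedge\dots\wedge dz_n)^{\otimes k}$ on an open subset of
$\C^n$, we set $|\alpha|:=|h|$.
\item $\HH$ is the upper half plane, $\Delta$ is the unit disc, and
$\Delta^*:=\Delta\setminus\{0\}$.
\end{itemize}

The quoted results are the following.

\begin{itemize}
\item[(A)] (Baily--Borel \cite[3.15, 10.11]{BB}.) $\XX$ is a normal projective
variety, and $X$ is a Zariski open subset whose complement has codimension at
least $2$. There are nonzero automorphic forms $\omega_0,\dots,\omega_r$ of one
degree $m>0$, without common zero, such that $[\omega_0:\dots:\omega_r]$ extends
to a closed embedding $\XX\hookrightarrow\mathbb{P}^r$.
\item[(B)] (Real approximation \cite[Theorem 7.7]{PR}.) The subgroup
$G_\Q:=G\cap\G(\Q)$ is dense in $G$.
\end{itemize}

Let $x_0,\dots,x_r$ be the coordinates of $\mathbb{P}^r$ and
$U_j:=\XX\cap\{x_j\ne0\}$, so that $\pi^{-1}(U_j)=\{\omega_j\neq0\}$. The
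automorphic $\Q$-line bundle is $L:=\frac1m\OO_{\XX}(1)$.

Since $\XX$ is normal and its boundary has codimension at least $2$, holomorphic
and meromorphic functions extend across the boundary (Riemann, Levi). By GAGA,
meromorphic functions on $X$ are therefore rational, and holomorphic sections of
$\OO_{\XX}(k)$ over $X$ extend to algebraic sections over $\XX$.

\subsection{Special reflective modular forms}

The hypothesis of the theorem is \cite[Assumption 2.1 (i)]{MO}.

\begin{Ass}[Special reflective modular form]\label{ass}
There are $s\in\Q_{>0}$ and $N\in\Z_{>0}$, with $sN$ and all $N/d_i$ integral,
such that $\OO_X(N(sL-B))$ has a nowhere vanishing holomorphic section $f$.
\end{Ass}

Replacing $f$ by a power multiplies $N$ and keeps the \emph{slope} $s$.
In \cite{MO}, $L$ is introduced as $K_{\XX}+B$. The two definitions agree by the
Hurwitz formula, which we recall in the form we need.

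\begin{Lem}[Hurwitz formula]\label{Hurwitz}
We have $\omega_j=\pi^*\eta_j$ for a rational $m$-canonical form $\eta_j$ on
$\XX$ with ${\rm div}(\eta_j)+mB=0$ on $U_j$. Moreover, $m(K_{\XX}+B)$ is
Cartier and $K_{\XX}+B\sim_\Q L$.
\end{Lem}

\begin{proof}
Take a nonzero rational $m$-canonical form $\theta$ on $\XX$. The meromorphic
function $\omega_j/\pi^*\theta$ is $\Gamma$-invariant, so it comes from a
rational function $h_j$ on $\XX$. Put $\eta_j:=h_j\theta$.

Every prime divisor $P\subset U_j$ meets $X$. Over a general point of $P$, the
map $\pi$ is $(z_1,\dots,z_n)\mapsto(z_1^d,z_2,\dots,z_n)$ in local coordinates,
where $(d-1)/d$ is the coefficient of $P$ in $B$. As $\omega_j$ has no zero
there, $d\cdot{\rm ord}_P(\eta_j)+m(d-1)=0$, which is the first claim. Thus
$\eta_j$ generates $\OO(m(K_{\XX}+B))$ on $U_j$, and the transition functions
$\eta_l/\eta_j=x_l/x_j$ are those of $\OO_{\XX}(1)$.
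\end{proof}

\subsection{The main theorem and its proof}\label{proofs}

\begin{Thm}[{Birational properties, \cite[Theorem 2.4]{MO}}]\label{main}
Under Assumption \ref{ass}, $K_{\XX}$ is $\Q$-Cartier, $\XX$ is log canonical,
and $X^o$ is quasi-affine. Furthermore,
\begin{enumerate}
\item for $s>1$, the divisor $-K_{\XX}$ is ample, so $\XX$ is Fano;
\item for $s=1$, we have $K_{\XX}\sim_\Q0$, so $\XX$ is Calabi--Yau;
\item for $s<1$, the divisor $K_{\XX}$ is ample.
\end{enumerate}
\end{Thm}

\subsubsection*{Terminology}
For a birational morphism $\rho\colon Y\to\XX$ from a normal variety, write
$K_Y=\rho^*(K_{\XX}+B)+\sum_Ea(E,\XX,B)E$, with compatible canonical divisors.
The pair $(\XX,B)$ is \emph{log canonical} if $a(E,\XX,B)\ge-1$ for all $\rho$
and all prime divisors $E\subset Y$. For $\XX$ itself, one replaces $B$ by $0$.
See \cite[\S 2.3]{KM}.

\medskip

The next three statements do not use Assumption \ref{ass}. Put
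$M:=\max_j|\omega_j|$, a positive continuous function on $D$. For a holomorphic
map $\varphi$ from an open subset of $\C^n$ to $D$, put
\[
M_\varphi:=\max_j|\varphi^*\omega_j|=(M\circ\varphi)\,|\det d\varphi|^m .
\]

\begin{Lem}[Hecke translation]\label{Hecke}
For each $g\in G_\Q$ there is a constant $C_g$ such that
$M_{g\circ\varphi}\le C_gM_\varphi$ for all $\varphi$.
\end{Lem}

\begin{proof}
By the chain rule, it is enough to show $|g^*\omega_j|\le C_gM$ on $D$ for each
$j$.

First, $|\alpha|/M^k$ is bounded for any automorphic form $\alpha$ of degree
$km$. Indeed, $\alpha/\omega_l^k$ is a holomorphic function on $X\cap U_l$. It
extends to $U_l$, so it is bounded on the compact subset of $U_l$ where
$|x_l|=\max_j|x_j|$. Over that subset $M=|\omega_l|$, and these $r+1$ subsets
cover $\XX$.

Now $g^*\omega_j$ is invariant under $\Gamma\cap g^{-1}\Gamma g$, which has
finite index in $\Gamma$ because $g$ is rational. So its $\Gamma$-orbit is a
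finite set $\{\beta_1,\dots,\beta_\nu\}$. The $k$-th elementary symmetric
polynomial $\sigma_k$ of these forms is automorphic of degree $km$. Hence there
is $c>0$ with $|\sigma_k|\le(cM)^k$ for $1\le k\le\nu$. The form
$\beta=g^*\omega_j$ satisfies
\[
\beta^\nu-\sigma_1\beta^{\nu-1}+\dots+(-1)^\nu\sigma_\nu=0 .
\]
If $|\beta|>2cM$ at some point, then at that point
$1\le\sum_{k=1}^{\nu}|\sigma_k|/|\beta|^k\le\sum_{k=1}^{\nu}2^{-k}<1$.
Therefore $|\beta|\le2cM$ everywhere.
\end{proof}

For $k\ge0$, set $y_k:=e^{k\varepsilon}$ and
$p_k:=(\sqrt{-1}\,y_k,0)\in\HH\times\Delta^{n-1}$.

\begin{Lem}[Growth]\label{growth}
For each holomorphic map $\varphi\colon\HH\times\Delta^{n-1}\to D$ there are
constants $A,C$ such that $M_\varphi(p_k)\le AC^{k+1}$ for all $k\ge0$.
\end{Lem}

\begin{proof}
Let $\psi(\tau,t)$ be any holomorphic map $\HH\times\Delta^{n-1}\to D$. As
$\|\psi\|<1$, Cauchy's inequality gives $\|\partial\psi/\partial\tau\|\le1/y$
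and $\|\partial\psi/\partial t_l\|\le1$ at the point $(\sqrt{-1}\,y,0)$.
Integrating the first bound from $y_k$ to $y_{k+1}$, and bounding a determinant
by the product of the lengths of its columns, we get
\begin{equation}\label{Cauchy}
\|\psi(p_{k+1})-\psi(p_k)\|\le\varepsilon,\qquad |\det d\psi(p_k)|\le1 .
\end{equation}

Let $W:=\{\|z\|<\varepsilon\}$. By (B), every $G_\Q$-orbit is dense in $D$, so
the open sets $gW$ with $g\in G_\Q$ cover $D$. Choose a finite set
$S\subset G_\Q$ such that $\bigcup_{g\in S}gW$ contains the compact set
$\{\|z\|\le2\varepsilon\}\cup\{\varphi(p_0)\}$.

We construct $g_0,g_1,\ldots\in S$ such that the maps
$\varphi_k:=(g_0\cdots g_k)^{-1}\circ\varphi$ satisfy $\varphi_k(p_k)\in W$.
The choice of $S$ provides $g_0$. If $\varphi_k(p_k)\in W$, then
$\|\varphi_k(p_{k+1})\|\le2\varepsilon$ by \eqref{Cauchy}. So
$\varphi_k(p_{k+1})\in g_{k+1}W$ for some $g_{k+1}\in S$, as required.

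Put $C:=\max_{g\in S}C_g$ and $A:=\sup_WM<\infty$. Applying Lemma \ref{Hecke}
$k+1$ times, and then \eqref{Cauchy}, we obtain
\[
M_\varphi(p_k)\le C^{k+1}M_{\varphi_k}(p_k)\le AC^{k+1}. \qedhere
\]
\end{proof}

\begin{Prop}[{cf., \cite[3.5]{Ale}}]\label{lc}
The pair $(\XX,B)$ is log canonical.
\end{Prop}

\begin{proof}
Let $V$ be the smooth locus of $X^o$, a dense Zariski open subset of $\XX$.
Over $V$, the map $\pi$ is a map of manifolds with no ramification divisor, so
its Jacobian vanishes nowhere. Being also the quotient by a properly
discontinuous action, $\pi^{-1}(V)\to V$ is a covering map.

Let $\rho\colon Y\to\XX$ be a birational morphism with $Y$ normal, and let
$E\subset Y$ be a prime divisor. Choose $j$ such that $\rho(E)$ meets $U_j$.
By Lemma \ref{Hurwitz}, $\rho^*\eta_j$ has order $m\cdot a(E,\XX,B)$ along $E$.
Put $b:=m(a(E,\XX,B)+1)$; we must show $b\ge0$.

A general point of $E$ is smooth on $Y$ and on $E$, and lies on no other
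component of $Y\setminus\rho^{-1}(V)$ or of ${\rm div}(\rho^*\eta_j)$. Around
it, choose coordinates $(q,t)\in\Delta\times\Delta^{n-1}$ such that
$E=\{q=0\}$, $\rho(\Delta^*\times\Delta^{n-1})\subset V$, and
\[
\rho^*\eta_j=u(q,t)\,q^b
\Bigl(\frac{dq}{q}\wedge dt_1\wedge\dots\wedge dt_{n-1}\Bigr)^{\otimes m}
\]
with $u$ holomorphic and $u(0,0)\neq0$. Since $\HH\times\Delta^{n-1}$ is simply
connected, the map $(\tau,t)\mapsto\rho(e^{\sqrt{-1}\tau},t)\in V$ lifts to a
holomorphic map $\varphi\colon\HH\times\Delta^{n-1}\to D$. The form
$\varphi^*\omega_j$ is obtained by substituting $q=e^{\sqrt{-1}\tau}$ and
$dq/q=\sqrt{-1}\,d\tau$ above. Hence Lemma \ref{growth} gives
\[
|u(e^{-y_k},0)|\,e^{-by_k}=|\varphi^*\omega_j|(p_k)\le AC^{k+1}.
\]
Take logarithms, divide by $y_k=e^{k\varepsilon}$, and let $k\to\infty$. The
result is $-b\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After replacing $f$ by a power, we have $sN=km$ with $k\in\Z_{>0}$, and $f$ is a
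holomorphic section of $\OO_{\XX}(k)$ over $X$ with divisor $NB|_X$. It extends
to an algebraic section over $\XX$. The extension has divisor $NB$, because the
boundary contains no divisor. Thus $B$ is $\Q$-Cartier and $B\sim_\Q sL$.

As $\OO_{\XX}(k)$ is ample, $\{f\ne0\}\subset\XX$ is affine. It contains $X^o$
as a Zariski open subset, so $X^o$ is quasi-affine.

By Lemma \ref{Hurwitz}, $K_{\XX}=(K_{\XX}+B)-B$ is $\Q$-Cartier and
\begin{equation}\label{K}
K_{\XX}\sim_\Q(1-s)L .
\end{equation}
Since $L$ is ample, this proves (i), (ii) and (iii). Finally, $B$ is effective,
so for all $\rho$ and $E$ Proposition \ref{lc} yields
\[
a(E,\XX,0)=a(E,\XX,B)+{\rm ord}_E(\rho^*B)\ge-1 .
\]
Hence $\XX$ is log canonical.
\end{proof}

\begin{Rem}
Log canonicity is not a formal consequence of a compactification as in (A).
If one removes an arithmetic hyperplane arrangement from a domain of type IV,
the quotient of the remaining bounded domain can have a projective
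compactification with boundary of codimension at least $2$ and ample log
canonical class, for which the pair is not log canonical
\cite[Theorem 1.1]{Shen}. The group $G_\Q$ does not act on that domain, so
Lemmas \ref{Hecke} and \ref{growth} do not apply.
\end{Rem}

\begin{Rem}
The toroidal method also identifies the log canonical centers of $(\XX,B)$ with
the cusps. This is used in \cite{MO} for the later results on the boundary. It
is not part of Theorem \ref{main}, and we do not reprove it.
\end{Rem}

\section{Examples}

We illustrate \eqref{K} with two cases from \cite[\S 3.3]{MO}. Let $\Lambda$ be
an even unimodular lattice of signature $(2,n)$ with $n>2$, and let
$\Gamma=O^+(\Lambda)$. Then $\pi$ ramifies, with degree $2$, along the mirrors
of the $(-2)$-vectors, and forms of degree $1$ have weight $n$
\cite[\S 2]{GHS}. So $\pi^*B$ is the reduced sum of the mirrors. If a modular
form of weight $w$ has exactly this divisor, a power of it satisfies
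Assumption \ref{ass} with $s=w/n$. (The slopes listed in \cite{MO} for these
cases are half of ours; the conclusions are the same.)

\begin{Ex}[Fano case]
For $n=10$, Borcherds \cite{Bor95} constructed such a form of weight $252$.
Thus $s=126/5$ and $\XX$ is Fano, with $-K_{\XX}$ of weight $242$. This agrees
with \cite{HU}, where $\XX$ is shown to be the weighted projective space on
generators of weights $4$, $10$, $12$, $16$, $18$, $22$, $24$, $28$, $30$, $36$,
$42$, whose sum is $242$.
\end{Ex}

\begin{Ex}[Ample canonical class]
For $n=26$, the Borcherds form $\Phi_{12}$ \cite{Bor95} gives $s=6/13$. Thus
$\XX$ is log canonical and $K_{\XX}$ is ample.
\end{Ex}

\end{document}
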